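\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Non-deconstructible roots of Ext]{Non-deconstructible roots of Ext, Weak Vop\v{e}nka's Principle, and Salce's problem over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in ZFC that some ring of global dimension at most two carries a complete cotorsion pair that is cogenerated by a single module but is not generated by any set. Its left class is a root of Ext that is precovering and not deconstructible. This answers a question of Trlifaj and a question of Cox, Poveda, and Trlifaj. Completeness behaves differently: Weak Vop\v{e}nka's Principle implies that every cotorsion pair over every ring is complete. Hence the general Salce problem is independent of ZFC, relative to a Woodin cardinal. Finally, if Jensen's diamond holds on all stationary sets, then Vop\v{e}nka's Principle is equivalent to the assertion that all cotorsion pairs over countable rings are generated by sets.
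\end{abstract}

\maketitle

\section{Introduction}

Given a class $\mathcal{C}$ of (right) modules over a ring $R$, put
\begin{align*}
{}^\perp\mathcal{C}&=\{M : \Ext^1_R(M,C)=0 \text{ for all } C\in\mathcal{C}\},\\
\mathcal{C}^\perp&=\{M : \Ext^1_R(C,M)=0 \text{ for all } C\in\mathcal{C}\}.
\end{align*}
Classes of the form ${}^\perp\mathcal{C}$ are called \textbf{roots of Ext}. A \textbf{cotorsion pair} is a pair $(\mathcal{A},\mathcal{B})$ with $\mathcal{A}={}^\perp\mathcal{B}$ and $\mathcal{B}=\mathcal{A}^\perp$. It is \textbf{generated} by $\mathcal{C}$ if $\mathcal{B}=\mathcal{C}^\perp$, and \textbf{cogenerated} by $\mathcal{C}$ if $\mathcal{A}={}^\perp\mathcal{C}$. It is \textbf{complete} if every module $X$ fits into an exact sequence
\[
0\longrightarrow B\longrightarrow A\longrightarrow X\longrightarrow 0\qquad (A\in\mathcal{A},\ B\in\mathcal{B}).
\]
Every map from a member of $\mathcal{A}$ to $X$ then factors through $A\to X$, so $\mathcal{A}$ is a precovering class and supports a relative homological algebra. Salce~\cite{Salce} introduced cotorsion pairs for abelian groups and asked whether they are all complete.

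The principal source of complete pairs is the theorem of Eklof and Trlifaj~\cite{ET2} that a cotorsion pair generated by a set is complete; this theorem underlies one proof of the Flat Cover Conjecture~\cite{BEE}. A pair is generated by a set exactly when its left class is \emph{deconstructible} (see Section~\ref{sec_prelim}). Under uniformization principles there are cotorsion pairs of abelian groups that are not generated by a set~\cite{EST}, and it is consistent that the pair cogenerated by $\mathbb{Z}$ is not even complete~\cite{ES}. No example of either kind was known in ZFC. The flat Mittag-Leffler modules over a non-perfect ring do form a non-deconstructible class~\cite{HT}, but that class is neither a root of Ext~\cite{BS} nor precovering~\cite{Saroch}.

Results from large cardinals suggested that ZFC examples might not exist. Cox proved that Vop\v{e}nka's Principle (VP) implies a general deconstructibility principle, Maximum Deconstructibility~\cite{CoxMD}, and later that both are equivalent to the deconstructibility of all torsion classes of abelian groups~\cite{CoxVP}. Building on \cite{ET1,ST1}, he also proved it consistent, relative to VP, that all cotorsion pairs over \emph{hereditary} rings are generated by sets~\cite{CoxSalce}. The following questions were left open.
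\begin{enumerate}
\item[(Q1)] (Trlifaj; see \cite[Section 5]{CoxSalce}.) Does ZFC prove that some cotorsion pair, over some ring, is not generated by a set?
\item[(Q2)] (Cox, Poveda, and Trlifaj \cite[Section 6]{CPT}.) Does ZFC prove that some root of Ext is precovering without being deconstructible?
\item[(Q3)] (The general Salce problem; see \cite[Section 5]{CoxSalce}.) Does ZFC prove that some cotorsion pair, over some ring, is not complete?
\end{enumerate}
We answer all three. Our main theorem gives positive answers to (Q1) and (Q2).

\begin{theorem}[ZFC]\label{thm_main}
Let $k$ be a finite or countable field. There are a $k$-algebra $R$ and an $R$-module $K$ such that the cotorsion pair cogenerated by $K$ is complete but not generated by a set. In particular, ${}^\perp K$ is precovering but not deconstructible. Moreover, $R$ can be taken to be semiprimary, with $(\rad R)^3=0$ and global dimension at most $2$.
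\end{theorem}

So the equivalence in \cite{CoxVP} has no counterpart for $\Ext^1$ over arbitrary rings. Deconstructibility of all roots of $\Hom$ is a large cardinal axiom, while deconstructibility of all roots of $\Ext^1$ is false.

The proof has two cases, which use different rings. If there is no $\omega_1$-strongly compact cardinal, a $12$-dimensional algebra works. Here we encode a torsion class of the kind studied by Bagaria and Magidor~\cite{BM} and in \cite{CPT}. The main point is the other case, in which \emph{the large cardinal itself produces a counterexample}. Compact cardinals are known to give modules a weak form of pure-injectivity, and this has been used to prove positive results about approximations~\cite{ST2,CS}. We use a similar ultrafilter argument to make $\Ext$ vanish on a whole copy of the category of $k[t]$-modules, while $\Hom(-,k[t])$ is unchanged. Slenderness of $k[t]$ then rules out deconstructibility.

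The answer to (Q3) goes the other way. \textbf{Weak Vop\v{e}nka's Principle (WVP)} says that the opposite of the ordered class of ordinals has no full embedding into the category of graphs. It follows from VP \cite[Chapter 6]{AR}, and by Wilson~\cite{Wilson} it holds in $V_\delta$ whenever $\delta$ is a Woodin cardinal.

\begin{theorem}\label{thm_salce}
WVP implies that every cotorsion pair over every ring is complete.
\end{theorem}

Together with \cite{ES}, this shows that completeness of all cotorsion pairs over all rings is independent of ZFC, provided a Woodin cardinal is consistent. Compared with \cite{CoxSalce}, there is no restriction on the ring or the pair, no diamond principle is needed, and the large cardinal hypothesis is much weaker. By Theorem~\ref{thm_main}, such a result cannot be reached through deconstructibility. We use instead a tower of extensions, and show that it stops by adapting an embedding argument of Wilson.

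Our last theorem shows what remains of the equivalence in \cite{CoxVP} for roots of Ext. Let $(\lozenge)$ be the statement that $\lozenge_\kappa(\Sigma)$ holds for every regular uncountable $\kappa$ and every stationary $\Sigma\subseteq\kappa$. Write $T_2(H)$ for the ring of upper triangular $2\times2$ matrices over $H$.

\begin{theorem}\label{thm_countable}
Assume $(\lozenge)$. The following are equivalent:
\begin{enumerate}
\item\label{it_VP} Vop\v{e}nka's Principle.
\item\label{it_ctble} Every cotorsion pair over a countable ring is generated by a set.
\item\label{it_T2} Every cotorsion pair over $T_2(\mathbb{Z})$ is generated by a set.
\end{enumerate}
\end{theorem}

If VP is consistent, then so is VP together with $(\lozenge)$; see \cite[Appendix A]{CoxSalce}, which rests on \cite{BT}. So, unless VP is inconsistent, Theorem~\ref{thm_main} cannot be proved with the extra requirement that $R$ be countable. By the main theorem of \cite{CoxSalce}, and under the same proviso, its bound on the global dimension is optimal.

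\section{Preliminaries}\label{sec_prelim}

Rings are associative and unital, and filters are proper. Theorem~\ref{thm_main} is proved in ZFC. Theorems~\ref{thm_salce} and~\ref{thm_countable} quantify over classes, and we prove them in G\"odel--Bernays set theory with global choice.\footnote{This theory is conservative over ZFC, and adding VP to it gives a conservative extension of ZFC plus the Vop\v{e}nka scheme~\cite{Hamkins}.} An uncountable cardinal $\lambda$ is \textbf{$\omega_1$-strongly compact} if every $\lambda$-complete filter extends to a countably complete ultrafilter~\cite{BM}. This property passes to larger cardinals, so if there is such a cardinal, there is a regular one.

A module $M$ is \textbf{$\mathcal{S}$-filtered} if it is the union of a continuous well-ordered chain of submodules that starts at $0$ and whose consecutive quotients are isomorphic to members of $\mathcal{S}$. The class of such modules is $\Filt(\mathcal{S})$. A class is \textbf{deconstructible} if it equals $\Filt(\mathcal{S})$ for some set $\mathcal{S}$. The next two facts are standard; see \cite[Chapters 6 and 7]{GT}.

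\begin{fact}\label{fact_basic}
Let $(\mathcal{A},\mathcal{B})$ be a cotorsion pair.
\begin{enumerate}
\item $\mathcal{A}=\Filt(\mathcal{A})$, and the pair is generated by a set if and only if $\mathcal{A}$ is deconstructible.
\item Let $\langle Y_\alpha:\alpha\le\zeta\rangle$ be an inverse system such that $Y_0=0$, each map $Y_{\alpha+1}\to Y_\alpha$ is surjective with kernel in $\mathcal{B}$, and $Y_\gamma=\varprojlim_{\alpha<\gamma}Y_\alpha$ for limit $\gamma$. Then $Y_\zeta\in\mathcal{B}$.
\end{enumerate}
\end{fact}

\begin{fact}[Hill Lemma, {\cite[Theorem 7.10]{GT}}]\label{fact_hill}
Let $\mu\ge|R|$ be an infinite cardinal, $\mathcal{S}$ a set of modules of size at most $\mu$, and $M\in\Filt(\mathcal{S})$. There is a family $\mathcal{H}$ of submodules of $M$, closed under arbitrary sums, such that $M/N\in\Filt(\mathcal{S})$ for all $N\in\mathcal{H}$, and each element of $M$ lies in a member of $\mathcal{H}$ of size at most $\mu$.
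\end{fact}

The classes ${}^{\perp_0}\mathcal{C}$ and $\mathcal{C}^{\perp_0}$ are defined like ${}^\perp\mathcal{C}$ and $\mathcal{C}^\perp$, with $\Hom$ in place of $\Ext^1$. A \textbf{torsion class} is a class $\mathcal{T}$ of the form ${}^{\perp_0}\mathcal{C}$. Such a class is closed under filtrations. The class $\mathcal{T}^{\perp_0}$ is closed under submodules, products, and extensions, and each module $Z$ has a submodule $T\in\mathcal{T}$ with $Z/T\in\mathcal{T}^{\perp_0}$ \cite{Dickson}.

From now on $k$ is a finite or countable field and $D=k[t]$. The following properties of $D$ go back to Specker, \L o\'s, and Eda (see \cite[Chapter III]{EM}); we include the short proofs.

\begin{lemma}\label{lem_slender}
\begin{enumerate}
\item Every $D$-linear map $D^\omega\to D$ vanishes on all but finitely many of the unit vectors $u_n$.
\item If $F$ is a filter on a set $I$ and $\Hom_D(D^I/F,D)\ne0$, then $F$ extends to a countably complete ultrafilter.
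\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\varphi$ is a counterexample. Discarding coordinates, we may assume that $\varphi(u_n)\neq0$ for all $n$. Choose natural numbers $m_n$ with $m_{n+1}>m_n+\deg\varphi(u_n)$. Since $D$ is countable, two of the sequences $(\varepsilon_nt^{m_n})_n$ with $\varepsilon_n\in\{0,1\}$ have the same image. If they first differ at $n$, their difference has the form $\pm t^{m_n}u_n+t^{m_{n+1}}y$. So $t^{m_{n+1}}$ divides the nonzero polynomial $t^{m_n}\varphi(u_n)$, whose degree is too small.

(2) Let $\varphi\colon D^I\to D$ be a nonzero map that factors through $D^I/F$. Let $\mathcal{J}$ consist of those $A\subseteq I$ such that $\varphi$ kills every element supported in $A$. This is a proper ideal containing the complement of each member of $F$.

If $I_0,I_1,\dots$ are pairwise disjoint subsets of $I$, then $\bigcup_{n\ge m}I_n\in\mathcal{J}$ for some $m$. Otherwise, choose $x_m$ supported in $\bigcup_{n\ge m}I_n$ with $\varphi(x_m)\ne0$; the map $(d_m)_m\mapsto\varphi(\sum_m d_mx_m)$ contradicts (1). It follows that $\mathcal{J}$ is closed under countable unions, and that there is no infinite disjoint family of sets outside $\mathcal{J}$. By the latter, some $A\notin\mathcal{J}$ cannot be split into two sets outside $\mathcal{J}$. Then $\{Y\subseteq I:A\setminus Y\in\mathcal{J}\}$ is the required ultrafilter.
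\end{proof}

We identify $T_2(H)$-modules with homomorphisms $f\colon M_1\to M_0$ of $H$-modules, the morphisms being commutative squares. For an $H$-module $B$, let $B^\flat$ denote the $T_2(H)$-module $0\to B$.

\begin{lemma}\label{lem_triangular}
If $H$ is a hereditary ring, then for all $f$ and $B$ as above there is an exact sequence
\[
0\to\Ext^1_H(\coker f,B)\to\Ext^1_{T_2(H)}(f,B^\flat)\to\Hom_H(\ker f,B)\to0.
\]
\end{lemma}

\begin{proof}
Let $Q$ be an injective $H$-module, and consider the exact sequence
\[
0\to Q^\flat\to(Q\xrightarrow{1}Q)\to(Q\to0)\to0.
\]
The morphisms from $f$ to its last two terms form the groups $\Hom_H(M_0,Q)$ and $\Hom_H(M_1,Q)$. These are exact functors of $f$, so the sequence is an injective resolution of $Q^\flat$. It gives isomorphisms
\[
\Hom(f,Q^\flat)\cong\Hom_H(\coker f,Q),\qquad \Ext^1(f,Q^\flat)\cong\Hom_H(\ker f,Q),
\]
natural in $Q$. Now take an injective resolution $0\to B\to Q\to Q'\to0$, and use the long exact sequence obtained by applying $\Hom(f,-)$ to $0\to B^\flat\to Q^\flat\to (Q')^\flat\to0$.
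\end{proof}

\section{Proof of Theorem \ref{thm_main}}

The theorem follows from Propositions~\ref{prop_nocompact} and~\ref{prop_compact}, whose hypotheses are complementary.

\subsection{If there is no $\omega_1$-strongly compact cardinal}

Let $H$ be the Kronecker algebra over $k$. It is hereditary of dimension $4$, and its modules are pairs of linear maps $V\rightrightarrows V'$. The regular module is the direct sum of $0\rightrightarrows k$ and $k\rightrightarrows k^2$, where the last two maps are the coordinate inclusions. The algebra $\Lambda=T_2(H)$ has dimension $12$ and global dimension $2$, and $(\rad\Lambda)^3=0$.

For a $D$-module $G$, let $\widehat G$ be the $H$-module $G\rightrightarrows G$ whose maps are multiplication by $1$ and by $t$. The functor $G\mapsto\widehat G$ is exact and fully faithful, and it preserves products. Moreover,
\begin{equation}\label{eq_noproj}
\Hom_H(\widehat G,H)=0,
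\end{equation}
because the first structure map is surjective in every homomorphic image of $\widehat G$, but in no nonzero submodule of $H$.

\begin{proposition}\label{prop_nocompact}
Let $K=(\widehat D\oplus H)^\flat$. The cotorsion pair of $\Lambda$-modules cogenerated by $K$ is complete. If there is no $\omega_1$-strongly compact cardinal, it is not generated by a set.
\end{proposition}

\begin{proof}
Put $\mathcal{T}={}^{\perp_0}(\widehat D\oplus H)$ and $\mathcal{F}=\mathcal{T}^{\perp_0}$. Since $H\in\mathcal{F}$, all projective $H$-modules are in $\mathcal{F}$.

We first note that an $H$-module $C$ with $\Ext^1_H(C,H)=0$ is projective. Indeed, $\Ext^1_H(C,H/\rad H)=0$ because $H$ is hereditary. Let $\Omega\subseteq P\rad H$ be the kernel of a projective cover $P\to C$. Every map $\Omega\to H/\rad H$ extends to $P$ and is therefore zero. Thus $\Omega=\Omega\rad H$, and so $\Omega=0$. Lemma~\ref{lem_triangular} now gives
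\begin{equation}\label{eq_perpK}
{}^\perp K=\{f:\ker f\in\mathcal{T}\text{ and }\coker f\text{ is projective}\}.
\end{equation}
By the same lemma, $B^\flat\in({}^\perp K)^\perp$ for all $B\in\mathcal{F}$.

To prove completeness, let $g\colon X_1\to X_0$ be any $\Lambda$-module. Choose $T\subseteq\ker g$ with $T\in\mathcal{T}$ and $(\ker g)/T\in\mathcal{F}$, and choose a surjection $p\colon P\to X_0$ with $P$ projective. Define
\[
f\colon X_1\to X_1/T\oplus P,\quad x\mapsto(x+T,0),
\]
and let $q\colon X_1/T\oplus P\to X_0$ be induced by $g$ and $p$. Then $f\in{}^\perp K$ by \eqref{eq_perpK}, and $(1,q)$ is a surjection from $f$ to $g$ with kernel $(\ker q)^\flat$. The exact sequence $0\to(\ker g)/T\to\ker q\to P$ shows that $\ker q\in\mathcal{F}$. So the pair is complete.

Now assume that there is no $\omega_1$-strongly compact cardinal, and suppose that ${}^\perp K=\Filt(\mathcal{S})$ for a set $\mathcal{S}$. We use reduced powers, as in \cite{BM}. Let $\kappa$ be regular, uncountable, and greater than the size of every member of $\mathcal{S}$. There is a $\kappa$-complete filter $F$, on some set $I$, that extends to no countably complete ultrafilter. Put $G=D^I/F$. By Lemma~\ref{lem_slender}(2) and \eqref{eq_noproj}, $\widehat G\in\mathcal{T}$. So $\widehat G\to0$ is a nonzero member of ${}^\perp K$. The first nonzero term in an $\mathcal{S}$-filtration of it has the form $N\to0$, where
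\[
0\ne N\subseteq\widehat G,\qquad N\in\mathcal{T},\qquad |N|<\kappa.
\]

Choose a submodule $G'\subseteq G$ of size less than $\kappa$ with $N\subseteq\widehat{G'}$, and a representative $\tilde x\in D^I$ of each $x\in G'$. By $\kappa$-completeness there is one set $I_0\in F$ on which all the equations $\widetilde{x+y}=\tilde x+\tilde y$ and $\widetilde{xd}=\tilde xd$ hold, for $x,y\in G'$ and $d\in D$. The map $x\mapsto\tilde x\restriction I_0$ embeds $G'$ in $D^{I_0}$. Hence $N$ embeds in a power of $\widehat D$, which contradicts $0\neq N\in\mathcal{T}$.
\end{proof}

\subsection{If there is an $\omega_1$-strongly compact cardinal}

Throughout this subsection, $\lambda$ is a regular $\omega_1$-strongly compact cardinal. Let $\mathcal{C}$ be a set of representatives for the $D$-modules of size less than $\lambda$. Put $W=\bigoplus_{C\in\mathcal{C}}C$, and let $e_C\in\End_D(W)$ be the projection onto $C$. Define
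\[
S_0=\bigoplus_{C,C'\in\mathcal{C}}e_C\End_D(W)e_{C'},\qquad S=k\cdot1+S_0.
\]
Then $S$ is a $k$-subalgebra of $\End_D(W)$, and $S_0$ is an ideal of $S$ with $S/S_0\cong k$. For a $D$-module $G$, let
\[
LG=\Hom_D(W,G),
\]
which is a right $S$-module under composition.

\begin{lemma}\label{lem_vanishing}
For every $D$-module $G$, the map $\Hom_D(G,D)\to\Hom_S(LG,LD)$ induced by $L$ is bijective, and $\Ext^n_S(LG,LD)=0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $L_0G=\bigoplus_{C\in\mathcal{C}}\Hom_D(C,G)$ be the submodule of $LG$ consisting of the maps that vanish on all but finitely many summands of $W$. We begin by replacing $LG$ with $L_0G$ in the first variable. The module $S_0=\bigoplus_Ce_CS$ is projective, and the restriction map
\[
LD=\Hom_S(S,LD)\longrightarrow\Hom_S(S_0,LD)=\prod_{C\in\mathcal{C}}\Hom_D(C,D)
\]
is bijective. So $\Ext^n_S(S/S_0,LD)=0$ for all $n\ge0$. The quotient $LG/L_0G$ is annihilated by $S_0$, so it is a direct sum of copies of $S/S_0$. Therefore restriction gives isomorphisms
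\begin{equation}\label{eq_L0}
\Ext^n_S(LG,LD)\cong\Ext^n_S(L_0G,LD)\qquad(n\ge0).
\end{equation}

For $C\in\mathcal{C}$ we have $L_0C=e_CS$. Thus, whenever $|A|<\lambda$, the module $L_0A$ is projective and the natural map $\Hom_D(A,D)\to\Hom_S(L_0A,LD)$ is bijective. Let $\Pi$ be the set of submodules of $G$ of size less than $\lambda$. Then $L_0G$ is the directed union of the modules $L_0A$ for $A\in\Pi$. It has the standard projective resolution whose $n$th term is
\[
\bigoplus_{A_0\subseteq\dots\subseteq A_n\text{ in }\Pi}L_0A_0,
\]
the differential being the alternating sum of the maps that omit one $A_i$.\footnote{For fixed $A\in\Pi$, the chains with $A_n\subseteq A$ give a resolution of $L_0A$, since appending $A$ to a chain yields, up to sign, a contracting homotopy. The whole complex is the directed union of these.} Consequently $\Ext^*_S(L_0G,LD)$ is the cohomology of the following complex. An $n$-cochain $c$ assigns to each chain $A_0\subseteq\dots\subseteq A_n$ in $\Pi$ a map $c(A_0,\dots,A_n)\in\Hom_D(A_0,D)$, and
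\[
(\partial c)(A_0,\dots,A_{n+1})=\sum_{i=0}^{n+1}(-1)^i\,c(A_0,\dots,A_{i-1},A_{i+1},\dots,A_{n+1})\restriction A_0.
\]
The $0$-cocycles are the compatible families of maps $A\to D$, that is, the elements of $\Hom_D(G,D)$. With \eqref{eq_L0}, this proves the first assertion.

Since $\lambda$ is regular and uncountable, the cones $\{A\in\Pi:A'\subseteq A\}$, for $A'\in\Pi$, generate a $\lambda$-complete filter on $\Pi$. Extend it to a countably complete ultrafilter $U$. As $D$ is countable, any function $h$ from a cone to $D$ is constant on a member of $U$; write $\lim_Ah(A)$ for that constant. This operation is $D$-linear.

Let $c$ be an $n$-cocycle, where $n\ge1$. Define an $(n-1)$-cochain $b$ by
\[
b(A_0,\dots,A_{n-1})(x)=(-1)^n\lim_A c(A_0,\dots,A_{n-1},A)(x)\qquad(x\in A_0).
\]
For $x\in A_0$, the equation $(\partial c)(A_0,\dots,A_n,A)=0$ says that
\[
c(A_0,\dots,A_n)(x)=(-1)^n\sum_{i=0}^n(-1)^i\,c(A_0,\dots,A_{i-1},A_{i+1},\dots,A_n,A)(x).
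\]
Taking the limit over $A$ gives $c=\partial b$. With \eqref{eq_L0}, this proves the second assertion.
\end{proof}

To control the global dimension we pass to the subalgebra
\[
R=\begin{pmatrix}k&S&S\\0&k&S\\0&0&k\end{pmatrix}
\]
of the $3\times3$ matrices over $S$. This is a variant of a construction of Neeman, Ranicki, and Schofield~\cite{NRS}. The algebra $R$ is semiprimary, with $(\rad R)^3=0$. For an $S$-module $M$, the row vectors $M^3$ form an $R$-module.

\begin{lemma}\label{lem_matrix}
The algebra $R$ has global dimension at most $2$. The exact functor $M\mapsto M^3$ is fully faithful, and its essential image is closed under extensions. In particular, $\Ext^1_R(M^3,N^3)\cong\Ext^1_S(M,N)$.
\end{lemma}

\begin{proof}
Let $e_{ij}$ be the matrix units, and for an $R$-module $X$ put $X_i=Xe_{ii}$. The canonical surjection $\bigoplus_iX_i\otimes_ke_{ii}R\to X$ has projective domain. If $X_i=0$ for all $i<m$, then it is bijective on the components with index at most $m$. Hence $X$ has a second syzygy whose first two components vanish. Such a module is a direct sum of copies of $e_{33}R$, and so it is projective.

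A homomorphism $M^3\to N^3$ consists of three $k$-linear maps $M\to N$. They coincide because they commute with $e_{12}$ and $e_{23}$, and they are $S$-linear because they commute with all $se_{12}$. So the functor is fully faithful.

We claim that $X$ is in the essential image exactly when $e_{12}\colon X_1\to X_2$ and $e_{23}\colon X_2\to X_3$ are bijective. Necessity is clear. Conversely, use these bijections to identify $X_1$, $X_2$, and $X_3$ with one space $M$. Let $\alpha_s,\beta_s,\gamma_s\in\End_k(M)$ be the actions of $se_{12}$, $se_{23}$, and $se_{13}$. Then $\alpha_1=\beta_1=1$ and $\beta_{s'}\alpha_s=\gamma_{ss'}$. Thus $\alpha_s=\beta_s=\gamma_s$, these maps make $M$ a right $S$-module, and $X\cong M^3$. By the Five Lemma, the condition in the claim is preserved by extensions.
\end{proof}

\begin{proposition}\label{prop_compact}
With $\lambda$, $S$, and $R$ as above:
\begin{enumerate}
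\item The cotorsion pair of $R$-modules cogenerated by $(LD)^3$ is complete and is not generated by a set.
\item The class $\{M:\Ext^n_S(M,LD)=0\text{ for all }n\ge1\}$ is not deconstructible.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the two parts together. For (1), put $\Phi G=(LG)^3$ and $\mathcal{A}={}^\perp(\Phi D)$. For (2), put $\Phi G=LG$ and let $\mathcal{A}$ be the class in the statement. In both cases let $K=\Phi D$. The functor $\Phi$ preserves products and inclusions. By Lemmas~\ref{lem_vanishing} and~\ref{lem_matrix}, for every $D$-module $G$,
\begin{equation}\label{eq_Phi}
\Phi G\in\mathcal{A}\subseteq{}^\perp K,\quad\text{and}\quad\Phi\colon\Hom_D(G,D)\to\Hom(\Phi G,K)\text{ is bijective.}
\end{equation}

Completeness in (1) follows by the dual of Bongartz's argument. Given a module $X$, put $I=\Ext^1(X,K)$. Let $0\to K^I\to Y\to X\to0$ represent the element of $\Ext^1(X,K^I)\cong\Ext^1(X,K)^I$ whose $i$th coordinate is $i$. The connecting map $\Hom(K^I,K)\to\Ext^1(X,K)$ is onto, so $\Ext^1(Y,K)$ embeds in $\Ext^1(K^I,K)$. The latter group is zero by \eqref{eq_Phi}, since $K^I\cong\Phi(D^I)$. Thus $Y\in{}^\perp K$, and clearly $K^I\in({}^\perp K)^\perp$.

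Suppose, for a contradiction, that $\mathcal{A}=\Filt(\mathcal{S})$ for a set $\mathcal{S}$. Let $\mu$ be an infinite cardinal bounding $|W|$, $|R|$, and the sizes of all members of $\mathcal{S}$, and put $\kappa=(2^\mu)^+$. Let
\[
G=\{x\in D^\kappa:x\text{ has countable support}\},
\]
and for $\alpha<\kappa$ let $G_\alpha$ consist of the elements of $G$ supported in $\alpha$. Then $|G_\alpha|\le2^\mu$, and hence $|\Phi G_\alpha|\le(2^\mu)^\mu=2^\mu$. Since $|W|<\kappa$ and $\kappa$ is regular, every subset of $\Phi G$ of size at most $2^\mu$ lies in some $\Phi G_\alpha$.

By \eqref{eq_Phi}, $\Phi G$ is $\mathcal{S}$-filtered. Let $\mathcal{H}$ be a family of its submodules as in Fact~\ref{fact_hill}. Every subset of $\Phi G$ of size at most $2^\mu$ also lies in a member of $\mathcal{H}$ of size at most $2^\mu$. So we can choose ordinals $\delta_0<\delta_1<\cdots<\kappa$ and modules $N_n\in\mathcal{H}$ with
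\[
\Phi G_{\delta_n}\subseteq N_n\subseteq\Phi G_{\delta_{n+1}}\qquad(n<\omega).
\]
Put $N=\bigcup_nN_n$. Then $N\in\mathcal{H}$, so $\Phi G/N\in\mathcal{A}\subseteq{}^\perp K$. Therefore every homomorphism $N\to K$ extends to $\Phi G$.

Let $G'=\bigcup_nG_{\delta_n}$, and define $\varphi\colon G'\to D$ by
\[
\varphi(x)=\sum_{m<\omega}x(\delta_m).
\]
The sum is finite, because $x(\delta_m)=0$ when $x\in G_{\delta_n}$ and $m\ge n$. Since $N\subseteq\Phi G'$, we may restrict $\Phi\varphi$ to $N$ and then extend the result to $\Phi G$. By \eqref{eq_Phi}, the extension is $\Phi\psi$ for some $\psi\colon G\to D$. The maps $\Phi\psi$ and $\Phi\varphi$ agree on each $\Phi G_{\delta_n}$. Applying \eqref{eq_Phi} to $G_{\delta_n}$, we see that $\psi$ and $\varphi$ agree on $G_{\delta_n}$. So $\psi$ takes the value $1$ on the unit vector at $\delta_m$, for every $m$. But the elements of $G$ supported in $\{\delta_m:m<\omega\}$ form a copy of $D^\omega$. This contradicts Lemma~\ref{lem_slender}(1).
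\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\section{Proof of Theorem \ref{thm_salce}}

We use WVP through the following theorem, whose conclusion is known as ``Ord is Woodin''. For a class $T$ and an elementary embedding $j$ of the universe, $j(T)$ means $\bigcup_\xi j(T\cap V_\xi)$.

\begin{theorem}[Wilson~\cite{Wilson}]\label{thm_wilson}
WVP is equivalent to the following statement. For every class $T$ there is a cardinal $\kappa$ such that, for every ordinal $\gamma$, there is an elementary embedding $j\colon V\to M$ into a transitive class, with critical point $\kappa$, satisfying $j(\kappa)>\gamma$, $V_\gamma\subseteq M$, and $j(T)\cap V_\gamma=T\cap V_\gamma$.
\end{theorem}

Assume WVP. Let $(\mathcal{A},\mathcal{B})$ be a cotorsion pair over an arbitrary ring $R$, and let $X$ be a module. We recursively build an inverse system of modules $X_\alpha$, with maps $\pi_{\alpha,\beta}\colon X_\beta\to X_\alpha$ for $\alpha\le\beta$.
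\begin{itemize}
\item $X_0=X$.
\item If $X_\alpha\in\mathcal{A}$, the construction stops. Otherwise, since $\mathcal{A}={}^\perp\mathcal{B}$, we can choose a \emph{non-split} exact sequence
\[
0\longrightarrow B_\alpha\longrightarrow X_{\alpha+1}\xrightarrow{\ \pi_{\alpha,\alpha+1}\ }X_\alpha\longrightarrow0\qquad(B_\alpha\in\mathcal{B}).
\]
\item If $\beta$ is a limit ordinal, $X_\beta=\varprojlim_{\alpha<\beta}X_\alpha$.
\end{itemize}

\begin{claim}
The construction stops.
\end{claim}

\begin{proof}
Suppose not. Let $T$ be the class function on the ordinals given by
\[
T(\beta)=\big(R,\ X_\beta,\ \langle\pi_{\alpha,\beta}:\alpha\le\beta\rangle\big),
\]
and let $\kappa$ be as in Theorem~\ref{thm_wilson}. Choose $\gamma$ with $T\restriction(\kappa+2)\in V_\gamma$, and let $j$ be a corresponding embedding. Then $j(T)$ is a function on the ordinals, and $j(T)(\alpha)=T(\alpha)$ for all $\alpha\le\kappa+1$.

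If $\alpha<\kappa$, then $j(T(\alpha))=j(T)(\alpha)=T(\alpha)$ has rank less than $j(\kappa)$. By elementarity, $T(\alpha)$ has rank less than $\kappa$. So $j$ fixes $R$, every element of $R$, and every element of $X_\alpha$ for $\alpha<\kappa$. It follows that $j(T)$ describes an inverse system of $R$-modules $X'_\beta$, with maps $\pi'_{\alpha,\beta}$, which agrees with the original system through stage $\kappa+1$. It also follows that $j$ restricts to an $R$-linear map from $X_\kappa$ to $j(X_\kappa)=X'_{j(\kappa)}$.

As in Wilson's derivation of WVP from ``Ord is Woodin'', we go up by $j$ and come down along the image system. Define
\[
s=\pi'_{\kappa+1,j(\kappa)}\circ(j\restriction X_\kappa)\colon X_\kappa\longrightarrow X'_{\kappa+1}=X_{\kappa+1}.
\]
For $x\in X_\kappa$ and $\alpha<\kappa$,
\[
\pi_{\alpha,\kappa}\big(\pi_{\kappa,\kappa+1}(s(x))\big)=\pi'_{\alpha,j(\kappa)}(j(x))=j\big(\pi_{\alpha,\kappa}(x)\big)=\pi_{\alpha,\kappa}(x).
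\]
Since $X_\kappa$ is the inverse limit of the earlier terms, $\pi_{\kappa,\kappa+1}(s(x))=x$. So $s$ splits the sequence chosen at stage $\kappa$, a contradiction.
\end{proof}

Let $\zeta$ be the last stage, so that $X_\zeta\in\mathcal{A}$. The map $\pi_{0,\zeta}\colon X_\zeta\to X$ is surjective, since an element of $X$ can be lifted through the system by recursion. The modules $Y_\alpha=\ker\pi_{0,\alpha}$ form an inverse system with $Y_0=0$ that is continuous at limit ordinals, and $Y_{\alpha+1}\to Y_\alpha$ is surjective with kernel $B_\alpha$. By Fact~\ref{fact_basic}(2), $Y_\zeta\in\mathcal{B}$. The sequence $0\to Y_\zeta\to X_\zeta\to X\to0$ is as required, and Theorem~\ref{thm_salce} is proved.

\section{Proof of Theorem \ref{thm_countable}}

The implication \eqref{it_ctble} $\Rightarrow$ \eqref{it_T2} is trivial. Assume \eqref{it_T2}, and let $\mathcal{T}={}^{\perp_0}\mathcal{Y}$ be a torsion class of abelian groups. The class $\mathcal{A}={}^\perp\{Y^\flat:Y\in\mathcal{Y}\}$ of $T_2(\mathbb{Z})$-modules is deconstructible. By Lemma~\ref{lem_triangular}, a module of the form $G\to0$ lies in $\mathcal{A}$ exactly when $G\in\mathcal{T}$. Subquotients of such a module have the same form, so $\mathcal{T}$ is deconstructible. Since $\mathcal{T}$ was arbitrary, VP holds by \cite[Theorem 1.1]{CoxVP}. This direction does not use $(\lozenge)$.

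For \eqref{it_VP} $\Rightarrow$ \eqref{it_ctble} we need two standard tools.

\begin{fact}[{\cite[Section XII.1]{EM}}; see also \cite{ET1,ST1}]\label{fact_diamond}
Assume $(\lozenge)$. Let $B$ be an $R$-module and $\kappa>|R|+|B|$ a regular uncountable cardinal. Let $M\in{}^\perp B$ be the union of a continuous chain $\langle M_\alpha:\alpha<\kappa\rangle$ of submodules that lie in ${}^\perp B$ and have size less than $\kappa$. Then $\{\alpha<\kappa:\Ext^1(M_{\alpha+1}/M_\alpha,B)\ne0\}$ is not stationary.
\end{fact}

\begin{fact}[Shelah's Singular Compactness Theorem; see {\cite[Chapter 7]{GT}}]\label{fact_singular}
Let $\theta\ge|R|$ be infinite, $\mathcal{S}$ a set of modules of size at most $\theta$, and $M$ a module of singular cardinality $\kappa>\theta$. Suppose that for each regular $\rho$ with $\theta<\rho<\kappa$ there is a family of $\mathcal{S}$-filtered submodules of $M$, each of size less than $\rho$, that contains $0$, is closed under unions of well-ordered chains of length less than $\rho$, and is cofinal among the subsets of $M$ of size less than $\rho$. Then $M$ is $\mathcal{S}$-filtered.
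\end{fact}

Assume VP and $(\lozenge)$, and let $(\mathcal{A},\mathcal{B})$ be a cotorsion pair over a countable ring $R$. The arguments of \cite{ST1,CoxSalce} need $\mathcal{A}$ to be closed under pure, or at least elementary, submodules. We avoid that assumption by writing $\mathcal{A}$ as the intersection of a class closed under pure submodules and a class closed under direct limits.

A countable ring has pure global dimension at most $1$ (see \cite{JL}). So each $B\in\mathcal{B}$ has a pure exact resolution $0\to B\to E\to E'\to0$ with $E$ and $E'$ pure-injective. Fix one for each $B$. It yields exact sequences
\begin{equation}\label{eq_split}
0\to\Pext^1(M,B)\to\Ext^1(M,B)\to\Psi_B(M)\to0,
\end{equation}
where
\begin{align*}
\Pext^1(M,B)&=\coker\big(\Hom(M,E)\to\Hom(M,E')\big),\\
\Psi_B(M)&=\ker\big(\Ext^1(M,E)\to\Ext^1(M,E')\big).
\end{align*}
The first of these is the usual group of pure extensions. By \eqref{eq_split}, $\mathcal{A}=\mathcal{P}\cap\mathcal{Q}$, where
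\begin{align*}
\mathcal{P}&=\{M:\Pext^1(M,B)=0\text{ for all }B\in\mathcal{B}\},\\
\mathcal{Q}&=\{M:\Psi_B(M)=0\text{ for all }B\in\mathcal{B}\}.
\end{align*}

Let $N$ be a pure submodule of $M$. Pure-injectivity of $E'$ and of $E$ implies, respectively, that
\begin{equation}\label{eq_pure}
\begin{gathered}
\Pext^1(M,B)\to\Pext^1(N,B)\text{ is surjective, and}\\
\Psi_B(M/N)\to\Psi_B(M)\text{ is injective.}
\end{gathered}
\end{equation}
So $\mathcal{P}$ is closed under pure submodules, and $\mathcal{Q}$ is closed under pure quotients. As $\mathcal{Q}$ is also closed under direct sums, it is closed under direct limits. We apply VP once to each class. The first claim is the analogue for $\Pext$ of a theorem in \cite{CoxSalce}.

\begin{claim}\label{claim_P}
There is $B^*\in\mathcal{B}$ such that $\mathcal{P}=\{M:\Pext^1(M,B^*)=0\}$.
\end{claim}

\begin{proof}
Suppose not. The class $\mathcal{B}$ is closed under products, and $\Pext^1(M,-)$ preserves them. So we can recursively choose modules $M_\alpha$ and $B_\alpha\in\mathcal{B}$, for all ordinals $\alpha$, such that
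\[
\Pext^1(M_\alpha,B_\alpha)\ne0,\qquad\Pext^1(M_\beta,B_\alpha)=0\quad\text{for }\alpha<\beta.
\]
The $M_\alpha$ are pairwise non-isomorphic, so after passing to a proper class of indices we may assume that their cardinalities strictly increase. By VP there is an elementary, and hence pure, embedding $M_\alpha\to M_\beta$ with $\alpha\ne\beta$. Then $\alpha<\beta$, which contradicts \eqref{eq_pure}.
\end{proof}

\begin{claim}\label{claim_Q}
There is an infinite cardinal $\theta$ such that every subset $Z$ of a module $M\in\mathcal{Q}$ lies in a pure submodule of $M$ that belongs to $\mathcal{Q}$ and has size at most $|Z|+\theta$.
\end{claim}

\begin{proof}
Under VP, a class of modules closed under direct limits is closed under $\nu$-pure submodules for some infinite regular $\nu$ \cite[Theorem 6.17 and Corollary 2.36]{AR}. Take such a $\nu$ for $\mathcal{Q}$, and put $\theta=2^\nu$. Since $\theta^{<\nu}=\theta$, every subset of $M$ of size at most $\theta$ lies in a $\nu$-pure submodule of size at most $\theta$ \cite[Lemma 4.1]{CS}. By recursion on the size of a finite set $z\subseteq Z$, choose such a submodule $N_z$ containing $z$ and all $N_{z'}$ with $z'\subsetneq z$. The directed union of the $N_z$ is as required.
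\end{proof}

Increase $\theta$ so that $\theta\ge|B^*|$, and let $\mathcal{S}$ be a set of representatives for the members of $\mathcal{A}$ of size at most $\theta$. We show by induction on $\kappa=|M|$ that each $M\in\mathcal{A}$ is $\mathcal{S}$-filtered. By Fact~\ref{fact_basic}(1), this will finish the proof. We may assume that $\kappa>\theta$.

Let $\mathcal{N}$ be the family of pure submodules of $M$ that belong to $\mathcal{Q}$. It contains $0$ and is closed under directed unions. Since $\mathcal{P}$ is closed under pure submodules, $\mathcal{N}\subseteq\mathcal{A}$.

If $\kappa$ is singular, apply Fact~\ref{fact_singular} to the families $\{N\in\mathcal{N}:|N|<\rho\}$. Its hypotheses hold by Claim~\ref{claim_Q} and the induction hypothesis.

If $\kappa$ is regular, use Claim~\ref{claim_Q} to write $M$ as the union of a continuous chain $\langle M_\alpha:\alpha<\kappa\rangle$ of members of $\mathcal{N}$ of size less than $\kappa$, with $M_0=0$. For $\alpha<\beta$ we have $M_\beta\in\mathcal{A}$, and so
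\[
\Ext^1(M_\beta/M_\alpha,B^*)\cong\coker\big(\Hom(M_\beta,B^*)\to\Hom(M_\alpha,B^*)\big).
\]
If this group is nonzero for some $\beta>\alpha$, it is therefore nonzero for all larger $\beta$. After thinning the chain to a closed unbounded set of indices, we may assume that in this situation it is already nonzero for $\beta=\alpha+1$. Fact~\ref{fact_diamond} now gives a closed unbounded set $C\subseteq\kappa$ such that $\Ext^1(M_\beta/M_\alpha,B^*)=0$ for all $\alpha<\beta$ in $C$. Since each $M_\beta$ is in $\mathcal{A}$, we may assume that $0\in C$.

For $\alpha<\beta$ in $C$, the module $M_\beta/M_\alpha$ is in $\mathcal{P}$ by \eqref{eq_split} and Claim~\ref{claim_P}. It is in $\mathcal{Q}$ because it is a pure quotient of $M_\beta$. So it belongs to $\mathcal{A}$, and by the induction hypothesis it is $\mathcal{S}$-filtered. Refining the chain $\langle M_\alpha:\alpha\in C\rangle$ gives an $\mathcal{S}$-filtration of $M$. This completes the proof of Theorem~\ref{thm_countable}.

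\section{Open Questions}

The ring in Theorem~\ref{thm_main} depends on whether an $\omega_1$-strongly compact cardinal exists, and when one does, our ring is at least as large as the least such cardinal. Theorem~\ref{thm_countable} excludes a countable ring, but says nothing about other small cardinalities. Does ZFC prove that some ring of size $\aleph_1$, or of size $2^{\aleph_0}$, carries a cotorsion pair that is not generated by a set?

A cotorsion pair $(\mathcal{A},\mathcal{B})$ is \emph{hereditary} if $\Ext^n(A,B)=0$ for all $A\in\mathcal{A}$, $B\in\mathcal{B}$, and $n\ge1$. By Proposition~\ref{prop_compact}(2), an $\omega_1$-strongly compact cardinal yields a hereditary pair that is cogenerated by a set (namely, $LD$ and its cosyzygies) but not generated by a set. Can such a pair be found in ZFC?

Finally, we have not proved a converse to Theorem~\ref{thm_salce}. Does completeness of all cotorsion pairs over all rings imply Weak Vop\v{e}nka's Principle?

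\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{BM} J.~Bagaria and M.~Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1857--1877.

\bibitem{BS} S.~Bazzoni and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Flat Mittag-Leffler modules over countable rings}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1527--1533.

\bibitem{BEE} L.~Bican, R.~El Bashir, and E.~Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

\bibitem{BT} A.~D. Brooke-Taylor, \emph{Indestructibility of Vop\v{e}nka's Principle}, Arch. Math. Logic \textbf{50} (2011), 515--529.

\bibitem{CS} M.~Cort\'es-Izurdiaga and J.~\v{S}aroch, \emph{The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules}, arXiv:2104.08602.

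\bibitem{CoxMD} S.~Cox, \emph{Maximum deconstructibility in module categories}, J. Pure Appl. Algebra \textbf{226} (2022), no.~5.

\bibitem{CoxSalce} S.~Cox, \emph{Salce's problem on cotorsion pairs is undecidable}, Bull. Lond. Math. Soc. \textbf{54} (2022), 1363--1374.

\bibitem{CoxVP} S.~Cox, \emph{Vop\v{e}nka's Principle, Maximum Deconstructibility, and singly-generated torsion classes}, arXiv:2412.19380.

\bibitem{CPT} S.~Cox, A.~Poveda, and J.~Trlifaj, \emph{Approximation properties of torsion classes}, arXiv:2406.02829.

\bibitem{Dickson} S.~E. Dickson, \emph{A torsion theory for Abelian categories}, Trans. Amer. Math. Soc. \textbf{121} (1966), 223--235.

\bibitem{EM} P.~C. Eklof and A.~H. Mekler, \emph{Almost free modules: set-theoretic methods}, revised edition, North-Holland, 2002.

\bibitem{ES} P.~C. Eklof and S.~Shelah, \emph{On the existence of precovers}, Illinois J. Math. \textbf{47} (2003), 173--188.

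\bibitem{EST} P.~C. Eklof, S.~Shelah, and J.~Trlifaj, \emph{On the cogeneration of cotorsion pairs}, J. Algebra \textbf{277} (2004), 572--578.

\bibitem{ET1} P.~C. Eklof and J.~Trlifaj, \emph{Covers induced by Ext}, J. Algebra \textbf{231} (2000), 640--651.

\bibitem{ET2} P.~C. Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{GT} R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, Volume 1, second edition, De Gruyter, 2012.

\bibitem{Hamkins} J.~D. Hamkins, \emph{The Vop\v{e}nka principle is inequivalent to but conservative over the Vop\v{e}nka scheme}, arXiv:1606.03778.

\bibitem{HT} D.~Herbera and J.~Trlifaj, \emph{Almost free modules and Mittag-Leffler conditions}, Adv. Math. \textbf{229} (2012), 3436--3467.

\bibitem{JL} C.~U. Jensen and H.~Lenzing, \emph{Model theoretic algebra}, Gordon and Breach, 1989.

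\bibitem{NRS} A.~Neeman, A.~Ranicki, and A.~Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 105--117.

\bibitem{Salce} L.~Salce, \emph{Cotorsion theories for abelian groups}, Symposia Mathematica XXIII, Academic Press, 1979, 11--32.

\bibitem{Saroch} J.~\v{S}aroch, \emph{Approximations and Mittag-Leffler conditions: the tools}, Israel J. Math. \textbf{226} (2018), 737--756.

\bibitem{ST1} J.~\v{S}aroch and J.~Trlifaj, \emph{Completeness of cotorsion pairs}, Forum Math. \textbf{19} (2007), 749--760.

\bibitem{ST2} J.~\v{S}aroch and J.~Trlifaj, \emph{Test sets for factorization properties of modules}, Rend. Sem. Mat. Univ. Padova \textbf{144} (2020), 217--238.

\bibitem{Wilson} T.~M. Wilson, \emph{The large cardinal strength of Weak Vop\v{e}nka's Principle}, J. Math. Log. \textbf{22} (2022), no.~1.

\end{thebibliography}

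\end{document}
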